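\documentclass[11pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\SL}{SL}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\dd}{\mathsf d}
\newcommand{\uu}{\mathsf u}

\title{Khintchine's Theorem with Dyadic Weights on the Cantor Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11J83; Secondary 11A63, 11K60, 28A80, 37A17}
\keywords{Cantor measure, dyadic approximation, Khintchine's theorem, $p$-adic Littlewood conjecture, effective equidistribution}

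\begin{document}

\begin{abstract}
Let $\mu$ be the natural measure on the middle-third Cantor set. Suppose that $\psi:\NN\to[0,\infty)$ is non-increasing on each of the sets $\{2^kn:n\text{ odd}\}$, with no relation assumed between different values of $k$. We prove that
\[
 \mu\{x:\|qx\|<\psi(q)\text{ for infinitely many }q\}=
 \begin{cases}0,&\sum\psi(q)<\infty,\\ 1,&\sum\psi(q)=\infty.\end{cases}
\]
Khintchine's theorem for $\mu$ and Velani's conjecture are the two extreme cases of this law. We also obtain the sharp metric form of the $p$-adic Littlewood conjecture on the Cantor set, for any number of primes. In particular, for every prime $p$,
\[
 \liminf_{q\to\infty}q(\log q)^2|q|_p\|qx\|=0\qquad\text{for $\mu$-almost every }x,
\]
and the exponent $2$ is best possible. The results extend to missing-digit measures in any base, apart from an exception which we determine exactly.
\end{abstract}

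\maketitle

\section{Introduction}

Fix an integer $b\ge2$. Let $\mu$ be the distribution of
\[
 x=\sum_{j=1}^\infty d_jb^{-j},
\]
where the digits $d_j\in\{0,\dots,b-1\}$ are independent and have a common distribution which is neither uniform nor a point mass. Write the largest digit probability as $b^{-\gamma}$. Then $0<\gamma<1$, and $\mu(I)\ll|I|^\gamma$ for every interval $I$. The main example is the Cantor measure, for which $b=3$, the digits $0$ and $2$ are equally likely, and $\gamma=\log2/\log3$.

Let $\|t\|$ be the distance from $t$ to $\ZZ$. For $\psi:\NN\to[0,\infty)$ put
\[
 W(\psi)=\{x:\|qx\|<\psi(q)\text{ for infinitely many }q\in\NN\}.
\]
Mahler \cite{Mahler} asked how well points of the Cantor set can be approximated by rationals. In its metric form, the question is for which $\psi$ one has
\begin{equation}\label{eq:law}
 \mu(W(\psi))=
 \begin{cases}0,&\sum_{q}\psi(q)<\infty,\\[0.3em] 1,&\sum_{q}\psi(q)=\infty.\end{cases}
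\end{equation}
Some hypothesis is needed: by Levesley, Salp and Velani \cite{LSV}, the law fails for the Cantor measure and suitable $\psi$ supported on the powers of $3$. It is known for two very different classes of functions.

The first class consists of the non-increasing $\psi$. Here \eqref{eq:law} was proved by B\'enard, He and Zhang \cite{BHZ} using random walks on the space of lattices, after work of Khalil and L\"uthi \cite{KL} on measures of large dimension.

The second class consists of the $\psi$ which are supported on the powers of $2$ and decrease along them. Here \eqref{eq:law} for the Cantor measure is Velani's conjecture. It was studied by Fourier methods in \cite{ACY,ABCY,Baker,DLWW,Bandi}. For $\psi(2^k)=k^{-\tau}$, Bandi \cite{Bandi} obtained measure zero when $\tau>2-\gamma$ and full measure when $\tau<(1-\gamma)/2$. Chow and Yu \cite{CY} then proved the conjecture, together with its analogue for powers of $a$ when $b$ is an odd prime not dividing $a$.

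Between these classes lie the functions which depend both on the size of $q$ and on the power of $2$ dividing it. They arise in the $p$-adic Littlewood conjecture of de Mathan and Teuli\'e \cite{dMT}, which asserts that $\liminf q|q|_p\|qx\|=0$ for all $x$. For Lebesgue measure their metric theory was developed by Bugeaud, Haynes and Velani \cite{BHV}. We prove \eqref{eq:law} for a class of functions containing all of the above.

For an integer $a\ge2$, call $\psi$ \emph{$a$-monotone} if for each $k\ge0$ it is non-increasing on the set $\{a^kn:a\nmid n\}$. The values of $\psi$ on two different such sets may be unrelated. We begin with the convergence theorem.

\begin{theorem}\label{thm:conv}
Let $a$ and $b$ be multiplicatively independent and let $\psi$ be $a$-monotone. If $\sum_q\psi(q)<\infty$, then $\mu(W(\psi))=0$.
\end{theorem}

The divergence theorem holds under the same hypotheses.

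\begin{theorem}\label{thm:div}
Let $a$ and $b$ be multiplicatively independent and let $\psi$ be $a$-monotone. If $\sum_q\psi(q)=\infty$, then $\mu(W(\psi))=1$.
\end{theorem}

Every non-increasing function is $a$-monotone, although we rely on \cite{BHZ} and do not give a new proof of that case. Every function supported on the powers of $a$ is $a$-monotone too. In dimension one this removes the monotonicity and primality assumptions from \cite{CY}, as asked there. Finally, if $p$ is prime, $\psi$ is non-increasing and $f$ is an arbitrary positive function, then $\psi(q)/f(|q|_p)$ is $p$-monotone. So the inequality
\[
 f(|q|_p)\,\|qx\|<\psi(q)
\]
obeys the same zero-one law for $\mu$ as for Lebesgue measure, provided $b$ is not a power of $p$.

For the Littlewood weight $f(t)=t$ we can treat several primes, including those which divide $b$.

\begin{theorem}\label{thm:littlewood}
Let $p_1,\dots,p_r$ be distinct primes, $r\ge1$, and let $\psi$ be non-increasing. Put
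\[
 M(\psi)=\{x:|q|_{p_1}\cdots|q|_{p_r}\|qx\|<\psi(q)\text{ for infinitely many }q\}.
\]
\begin{enumerate}
\item[(a)] If $\sum_q(\log q)^r\psi(q)$ diverges, then $\mu(M(\psi))=1$.
\item[(b)] Suppose that $b$ has a prime factor outside $\{p_1,\dots,p_r\}$, or that $\gamma>1/(r+1)$. If the series converges, then $\mu(M(\psi))=0$.
\item[(c)] If neither condition in \textup{(b)} holds, there is a non-increasing $\psi$ for which the series converges and $\mu(M(\psi))=1$.
\end{enumerate}
\end{theorem}

The Cantor measure has $\gamma>1/2$, so it satisfies the zero-one law for every set of primes. Thus, for almost every point of the Cantor set,
\[
 \liminf_{q\to\infty}q(\log q)^{r+1}|q|_{p_1}\cdots|q|_{p_r}\|qx\|=0,
\]
and this is false with any larger exponent. Khintchine's theorem for $\mu$ gives only the exponent $1$.

The proofs have two inputs. Write $e(t)=e^{2\pi it}$ and $\widehat\mu(y)=\int e(yx)\,d\mu(x)$. The paper \cite{Bandi} bounds $\widehat\mu(h2^k+h'2^{k'})$ on average over $k$ and $k'$ in an interval. When $\psi$ depends on $k$ in an arbitrary way there is no interval to average over. We use instead a pointwise bound, with very few exceptions among all exponents.

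\begin{theorem}\label{thm:fourier}
Let $a$ and $b$ be multiplicatively independent. For each $H\ge16$ there is a set $\cX(H)$ of at most $\exp(C(\log\log H)^2)$ integers, where $C=C(a,\mu)$, such that
\[
 |\widehat\mu(ha^k+h'a^{k'})|\le H^{-1}
\]
for all integers $k,k'\ge0$ and $h,h'$ with $k\notin\cX(H)$, $0<|h|\le H$, $|h'|\le H$ and $ha^k+h'a^{k'}\ne0$.
\end{theorem}

As in \cite{ACY,CY}, a theorem of Stewart \cite{Stewart} bounds the size of an exceptional exponent. The idea of following long gaps in the base $b$ expansion under multiplication by powers of $a$ comes from Chow and Yu. We use it at all scales at once, by counting clusters of nonzero digits.

Theorem \ref{thm:fourier} handles the denominators $a^kn$ with $n$ small. For large $n$ we must compare the rational approximations to $a^kx$ and to $a^{k'}x$ at the same scale. The second input, Proposition \ref{prop:cover}, does this. It extends the equidistribution theorem of \cite{BHZ} to congruence covers, with polynomial dependence on the level and with an arbitrary additive twist.

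We treat only homogeneous approximation. The Hausdorff dimension conjectures of Bugeaud and Durand \cite{BD} are not addressed. Nor do we prove Theorem \ref{thm:div} for functions depending arbitrarily on the powers of two different primes.

Implied constants, and the constants $c,C>0$, may depend on $\mu$, on $a$ and on the other fixed bases or primes. We write $\lambda$ for Lebesgue measure on $[0,1]$, and $\mu(F)$, $\lambda(F)$ for the integrals of a function $F$.

\section{Fourier estimates outside a small set of exponents}

For $y\in\ZZ$ let $w(y)$ be the least number of terms $\pm b^j$, $j\ge0$, with sum $y$. Repetitions are allowed. In a shortest representation no nonempty subsum vanishes. We have
\[
 w(x+y)\le w(x)+w(y),\qquad w(xy)\le w(x)w(y),\qquad w(y)\ll\log(2+|y|).
\]
Define $w_a$ in the same way with $a$ in place of $b$. For a nonzero fraction in lowest terms put $\hgt(u/v)=\log\max(|u|,|v|)$. Fix two digits of positive probability, and let $\Delta>0$ be their difference.

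\begin{lemma}\label{lem:weight}
For every $y\in\ZZ$ we have $|\widehat\mu(y)|\le e^{-cw(\Delta y)}$.
\end{lemma}

\begin{proof}
Write $\Delta yb^{-j}=P_j+\varepsilon_j$ with $P_j\in\ZZ$ and $|\varepsilon_j|\le1/2$. Then $\varepsilon_0=0$, and $P_j=0$ for large $j$. Since $|\mathbb E\,e(d_1t)|\le e^{-c\|\Delta t\|^2}$, independence of the digits gives $|\widehat\mu(y)|\le\exp(-c\sum_j\varepsilon_j^2)$. On the other hand $\Delta y=\sum_{j\ge0}(P_j-bP_{j+1})b^j$, and the integer $P_j-bP_{j+1}$ equals $b\varepsilon_{j+1}-\varepsilon_j$. Hence
\[
 w(\Delta y)\le\sum_{j\ge0}(b\varepsilon_{j+1}-\varepsilon_j)^2\ll\sum_j\varepsilon_j^2.\qedhere
\]
\end{proof}

In the next lemma $a_1,\dots,a_r\ge2$ are integers such that $a_1,\dots,a_r,b$ are multiplicatively independent. For $\mathbf e\in\ZZ^r$ write $\mathbf a^{\mathbf e}=a_1^{e_1}\cdots a_r^{e_r}$, and let $|\mathbf e|$ be the maximum norm. The vectors of prime valuations of $a_1,\dots,a_r,b$ are linearly independent, so
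\begin{equation}\label{eq:indep}
 \hgt(\mathbf a^{\mathbf e}b^j)\gg|\mathbf e|\qquad(\mathbf e\in\ZZ^r,\ j\in\ZZ).
\end{equation}

\begin{lemma}[Cluster counting]\label{lem:cluster}
Let $K\ge2$, $g\ge1$ and $\theta\in\RR$. Let $E\subset\ZZ^r$ have diameter at most $e^{K^2}$. Suppose that for every $\mathbf e\in E$ there is a nonzero rational $h_{\mathbf e}$ with $\hgt(h_{\mathbf e})\le g$ such that
\[
 y_{\mathbf e}=\theta h_{\mathbf e}\mathbf a^{\mathbf e}
\]
is a nonzero integer with $w(y_{\mathbf e})\le K$. Then $E$ can be covered by $\exp(C\log^2K)$ cubes of side $g$. The constant $C$ does not depend on $g$ or $\theta$.
\end{lemma}

\begin{proof}
Fix a shortest representation of each $y_{\mathbf e}$. For $\rho>0$, order its terms by exponent, and break the list wherever two consecutive exponents differ by more than $\rho$. Call the pieces \emph{$\rho$-clusters}, and let $c_{\mathbf e}(\rho)$ be their number. This is a non-increasing function of $\rho$ with values in $[1,K]$.

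Put $\Lambda=C_0K$, with $C_0$ a large constant, and $\rho_i=\Lambda^ig$. For $i\ge2$ say that $\mathbf e$ is \emph{quiet at $i$} if
\[
 c_{\mathbf e}(\rho_{i-2})<\tfrac32\,c_{\mathbf e}(\rho_{i+1}).
\]
We claim that two points $\mathbf e,\mathbf e'$ which are both quiet at $i$ cannot satisfy
\begin{equation}\label{eq:annulus}
 \rho_{i-1}<|\mathbf e-\mathbf e'|\le\rho_i.
\end{equation}

Suppose that \eqref{eq:annulus} holds, and write $y=y_{\mathbf e}$, $y'=y_{\mathbf e'}$. Then $uy=vy'$ with nonzero integers $u,v$ of size $e^{O(\rho_i)}$. Choose an integer $G$ with $\rho_i\le G\ll\rho_i$ and $b^G>2K\max(|u|,|v|)$. Call an integer $m$ a \emph{cut} if neither representation has an exponent in $[m-G,m)$. Let $y_{<m}$ and $y'_{<m}$ be the sums of the terms with exponent less than $m$. At a cut,
\begin{equation}\label{eq:cut}
 uy_{<m}=vy'_{<m}.
\end{equation}
Indeed, both sides vanish if $m\le0$. If $m>0$, their difference is divisible by $b^m$ and is smaller than $b^m$ in absolute value.

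Any $2KG+1$ consecutive integers include a cut, and $2KG+1<\rho_{i+1}/4$ if $C_0$ is large. We can therefore enclose each $\rho_{i+1}$-cluster of $y$ in an interval $[m_-,m_+)$ whose endpoints are cuts, in such a way that these intervals are disjoint. Let $Z$ and $Z'$ be the sums of the terms of $y$ and $y'$ in one such interval. Then $Z\ne0$, and $uZ=vZ'$ by \eqref{eq:cut}, so $Z'\ne0$.

No $\rho_{i-2}$-cluster straddles a cut. If $Z$ and $Z'$ each consisted of a single $\rho_{i-2}$-cluster, each would be a power of $b$ times an integer of height $O(K\rho_{i-2})$. Since
\[
 Z'/Z=(h_{\mathbf e'}/h_{\mathbf e})\,\mathbf a^{\mathbf e'-\mathbf e},
\]
\eqref{eq:indep} would then give $|\mathbf e-\mathbf e'|\ll K\rho_{i-2}$. For large $C_0$ this contradicts \eqref{eq:annulus}. Each interval therefore contains at least three $\rho_{i-2}$-clusters of $y$ and $y'$ together, and so
\[
 c_{\mathbf e}(\rho_{i-2})+c_{\mathbf e'}(\rho_{i-2})\ge3c_{\mathbf e}(\rho_{i+1}).
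\]
By symmetry the left side is also at least $3c_{\mathbf e'}(\rho_{i+1})$. Averaging the two inequalities shows that $\mathbf e$ and $\mathbf e'$ are not both quiet. This proves the claim.

As $i$ runs through a residue class modulo $3$, the product of the ratios $c_{\mathbf e}(\rho_{i-2})/c_{\mathbf e}(\rho_{i+1})$ is at most $K$. So each $\mathbf e$ fails to be quiet at no more than $8\log K$ indices. Let $i_0=\lceil K^2\rceil$, so that $E$ has diameter at most $\rho_{i_0}$. Partition $E$ according to the set $J$ of indices in $[2,i_0]$ at which a point is not quiet. There are $\exp(O(\log^2K))$ classes.

Fix a class and let $i$ descend from $i_0$ to $2$. If $i\notin J$, the claim shows that a subset of the class of diameter at most $\rho_i$ has diameter at most $\rho_{i-1}$. If $i\in J$, we split it into at most $(2\Lambda)^r$ subsets of that diameter. At the end we split once more, into cubes of side $g$. The class is then covered by at most $(2\Lambda)^{r(|J|+1)}=\exp(O(\log^2K))$ cubes.
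\end{proof}

For the rest of this section $a$ and $b$ are multiplicatively independent. The following is Stewart's theorem \cite{Stewart} for signed digits, and we recall his argument. It uses the theory of linear forms in logarithms \cite{BW} in this form: if $R$ is a nonzero rational, $\alpha,\beta\ge0$ are integers and $Ra^\alpha b^{-\beta}\ne1$, then
\begin{equation}\label{eq:baker}
 |Ra^\alpha b^{-\beta}-1|\ge\exp\bigl(-C(1+\hgt R)\log(2+\alpha+\beta)\bigr).
\end{equation}

\begin{lemma}\label{lem:stewart}
If $K\ge2$ and $y$ is a nonzero integer with $w_a(y),w(y)\le K$, then $\log\log(3|y|)\ll K\log K$.
\end{lemma}

\begin{proof}
We may assume that $K$ is large and that $n=\log|y|\ge K^2$. Take shortest representations of $y$ in both bases. Read either of them from the largest term downwards, and stop at the first term which exceeds the next by a factor greater than $2K$, or else at the last term. The partial sum is a nonzero multiple of that term, so the term is at most $2|y|$. Hence every term is at most $2(2K)^K|y|\le e^{n+K^2}$ in absolute value.

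Put $\tau_i=K^2(C_1\log n)^i$ with $C_1$ large. For some $0\le i\le2K$, no term of either representation has absolute value in $[e^{n-\tau_{i+1}},e^{n-\tau_i})$. The terms above this range add up to $Pa^\alpha$ and $Qb^\beta$ respectively, where $P,Q$ are integers of height $O(\tau_i)$ and $\alpha,\beta\ll n$. Both sums equal $y(1+O(Ke^{-\tau_{i+1}}))$. If $C_1$ is large enough, \eqref{eq:baker} forces $Pa^\alpha=Qb^\beta$. Then $\alpha\ll\tau_i$ by \eqref{eq:indep}, and so $n\ll\tau_i\le K^2(C_1\log n)^{2K}$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fourier}]
Let $\cY(K)$ be the set of $k\ge0$ for which there are integers $k'\ge0$, $h\ne0$ and $h'$ with
\begin{equation}\label{eq:two}
 y=ha^k+h'a^{k'}\ne0,\qquad |h|,|h'|\le e^K,\qquad w(y)\le K.
\end{equation}
When $h'=0$ we take $k'=k$. By Lemma \ref{lem:weight} we may take $\cX(H)=\cY(C\log H)$. It is therefore enough to show that $\#\cY(K)\le\exp(O(\log^2K))$ for large $K$.

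If $k'\ge k-2K$, then $y$ is a nonzero multiple of $a^{\min(k,k')}$. Otherwise $|y|\ge a^k/2$. In both cases $k\ll K+\log|y|$. Since $w_a(y)\ll K$, Lemma \ref{lem:stewart} gives $\cY(K)\subset[0,e^{K^2}]$. Let $\cY^+(K)$ be the set of $k$ for which \eqref{eq:two} has a solution with $k'\le k+K^3$. The first two cases below bound $\#\cY^+(K)$.

\medskip\noindent\textbf{Case 1}: $|k-k'|\le K^3$.
Here $y=(h+h'a^{k'-k})a^k$, and the first factor has height $O(K^3)$. By Lemma \ref{lem:cluster} there are $\exp(O(\log^2K))$ values of $k$.

\medskip\noindent\textbf{Case 2}: $k-k'>K^3$.
We have $G<k-k'\le2G$ for one of $O(K^2)$ numbers $G=2^iK^3$. Fix $G$. Now $h+h'a^{k'-k}$ has height $O(G)$. By Lemma \ref{lem:cluster} and a further subdivision, the values of $k$ lie in $\exp(O(\log^2K))$ intervals of length $G/K^2$. Fix one of these, and let $k_0>G$ be the least value of $k$ in it. For every $k$ in the interval,
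\[
 |h'a^{k'}|\le a^{k_0-G/2}.
\]

Choose $K+1$ disjoint intervals $[m-\ell,m)$ with integer endpoints and a common length $\ell\gg G/K$, such that $a^{k_0-G/2}\le b^{m-\ell}$ and $b^m\le a^{k_0}$. One of them contains no exponent of a shortest representation of $y$. At the cost of a factor $K+1$ we may assume that it is the same one for all $k$. Writing $h_k$ for $h$, we obtain
\[
 h_ka^kb^{-m}=z_k+O(Kb^{-\ell}),\qquad z_k\in\ZZ,\quad w(z_k)\le K.
\]
The left side has absolute value at least $1$, so $z_k\ne0$. For two values $k_1<k_2$,
\[
 |h_{k_2}a^{k_2-k_1}z_{k_1}-h_{k_1}z_{k_2}|\ll Ke^Ka^{G/K^2}b^{-\ell}.
\]
Since $G\ge K^3$, the right side tends to zero as $K\to\infty$, and so the integer on the left vanishes. Thus $z_k=\theta h_ka^k$ with $\theta$ independent of $k$. Lemma \ref{lem:cluster}, now with $g=K$, leaves $\exp(O(\log^2K))$ values of $k$.

\medskip\noindent\textbf{Case 3}: $k'-k>K^3$.
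Here $h'\ne0$, so $k'\in\cY^+(K)$. Fix $k'$, and let $k_1$ be the least value of $k$ occurring with it. Let $k_2>k_1+3K$ be another, and write $y_i=h_ia^{k_i}+h_i'a^{k'}$. Then
\[
 h_1'y_2-h_2'y_1=h_1'h_2a^{k_2}-h_2'h_1a^{k_1}
\]
is nonzero, and the left side shows that its weight $w$ is $O(K^2)$. Hence $k_2\in\cY^+(CK^2)$. This case therefore contributes at most $\#\cY^+(K)\,(3K+1+\#\cY^+(CK^2))$ values of $k$, which is again $\exp(O(\log^2K))$.
\end{proof}

\section{Equidistribution estimates on congruence covers}

In this section the digits are also allowed to be uniform, so that the results apply to $\lambda$. Put
\[
 \dd(t)=\begin{pmatrix}t^{1/2}&0\\0&t^{-1/2}\end{pmatrix},\qquad
 \uu(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad\text{so that}\quad \dd(t)\uu(x)=\uu(tx)\dd(t).
\]
Let $\Gamma_0(m)$ be the group of matrices in $\SL_2(\ZZ)$ whose lower left entry is divisible by $m$. Its index is at most $m^2$. Let $Y_m=\SL_2(\RR)/\Gamma_0(m)$, with its invariant probability measure. Derivatives on $Y_m$ are taken with respect to the left action and a fixed basis of the Lie algebra. We write $\cS(\Phi)$ for the sum of the supremum norms of the derivatives of $\Phi$ of order at most $3$.

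We use two known results. The first is \cite[Theorem C]{BHZ}. Let $g_1,g_2,\dots$ be independent matrices with a common finitely supported distribution on $\{\dd(t)\uu(x):t>0,\ x\in\RR\}$. Assume that the support is not simultaneously diagonalizable and that $\log t$ has positive mean. Then for every smooth $f$ on $Y_1$ with $\|f\|_{C^1}<\infty$,
\begin{equation}\label{eq:bhz}
 \mathbb E f(g_n\cdots g_1z)=\int_{Y_1}f+O(\|f\|_{C^1}e^{-cn}),
\end{equation}
uniformly for $z$ in a compact set. The hypotheses hold for $g_j=\dd(b)\uu(d_j/b)$, because the quotient of two distinct such matrices is unipotent.

The second is the decay of matrix coefficients which follows from Selberg's spectral gap \cite{Selberg}; see \cite[Section 9.1]{Venkatesh}. If $\Phi$ is smooth on $Y_m$ with mean zero, then
\begin{equation}\label{eq:selberg}
 \Bigl|\int_{Y_m}\Phi(\uu(v)z)\overline{\Phi(z)}\,dz\Bigr|\ll(1+|v|)^{-c}\cS(\Phi)^2,
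\end{equation}
with constants independent of $m$.

Passing from a non-concentration estimate to equidistribution by means of a spectral gap is the last step of the argument in \cite{BHZ}, and congruence covers already appear in \cite{KL}. We need only observe that equidistribution on $Y_1$ supplies enough non-concentration on $Y_m$.

\begin{proposition}\label{prop:cover}
For every $0<\sigma<1$ there is $\kappa=\kappa(\sigma)\in(0,1)$ with the following property. Let $s,m\in\NN$, $t\ge1$ and $\xi\in\RR$. Let $\Phi$ be smooth on $Y_m$. Let $\varphi:\RR\to[0,1]$ have Lipschitz constant at most $st^{1-\sigma}$. Then
\[
 \int\Phi(\dd(t)\uu(sx))\,\varphi(x)e(\xi x)\,d\mu(x)
 =\int_{Y_m}\Phi\cdot\int\varphi(x)e(\xi x)\,d\mu(x)+O_\sigma(m\,\cS(\Phi)\,t^{-\kappa}).
\]
\end{proposition}

\begin{proof}
We may assume that $\Phi$ has mean zero, that $\cS(\Phi)=1$ and that $t$ is large. Let $0<\varepsilon<\sigma/2$ be small. Choose $n$ with $t^{1-\varepsilon}\le b^n/s<bt^{1-\varepsilon}$, and put $\tau=st/b^n\asymp t^\varepsilon$. Define
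\[
 x_j=\sum_{i\le j}d_ib^{-i},\qquad z_j=\dd(b^j/s)\uu(sx_j).
\]
Then $x=x_n+b^{-n}y$, where $y$ has distribution $\mu$ and is independent of $x_n$. Moreover
\[
 \dd(t)\uu(sx)=\dd(\tau)\uu(y)z_n,\qquad \varphi(x)=\varphi(x_n)+O(t^{-\sigma/2}).
\]
The integral to be estimated is therefore at most $\mathbb E|\Psi(z_n)|+O(t^{-\sigma/2})$ in absolute value, where
\[
 \Psi(z)=\int\Phi(\dd(\tau)\uu(y)z)\,e(\xi b^{-n}y)\,d\mu(y)\qquad(z\in Y_m).
\]
Expand the square and apply \eqref{eq:selberg}. Treating the pairs with $|y-y'|\le\tau^{-1/2}$ separately, we get
\[
 \int_{Y_m}|\Psi|^2\ll\iint(1+\tau|y-y'|)^{-c}\,d\mu(y)\,d\mu(y')\ll\tau^{-c_1}
\]
for some $c_1>0$. Let $f$ be the function on $Y_1$ obtained by summing $|\Psi|^2$ over the fibres of $Y_m\to Y_1$. Since $\|\Psi\|_\infty\le1$ and $\|\Psi\|_{C^1}\ll\tau$,
\[
 \int_{Y_1}f\ll m^2\tau^{-c_1},\qquad \|f\|_{C^1}\ll m^2\tau.
\]

Now $z_j=\dd(b)\uu(d_j/b)z_{j-1}$. Let $n_0\ge0$ be least with $b^{n_0}\ge s$. Then $1\le b^{n_0}/s<b$. As $\uu(1)\in\SL_2(\ZZ)$, the image of $z_{n_0}$ in $Y_1$ lies in a fixed compact set. Also $b^{n-n_0}\ge t^{1/2}/b$. Condition on $x_{n_0}$ and apply \eqref{eq:bhz} to the remaining $n-n_0$ steps. This gives
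\[
 \mathbb E|\Psi(z_n)|^2\le\mathbb Ef(z_n)\ll m^2(\tau^{-c_1}+\tau t^{-c_2}),
\]
with $c_2>0$ independent of $\varepsilon$. It remains to take $\varepsilon<c_2/2$.
\end{proof}

\section{Smooth approximation and overlap sums}

From now on $a\ge2$ is a fixed integer. Its independence from $b$ is used only through Theorem \ref{thm:fourier}. Let $\cN=\{(3/2)^j:j\ge0\}$.

Choose smooth functions $\omega,\chi:\RR\to[0,1]$ as follows. The function $\omega$ equals $1$ on $[-1/2,1/2]$ and vanishes outside $(-1,1)$. The function $\chi$ equals $1$ on $[1,3/2]$ and is positive exactly on $(1/2,2)$. For $s\in\NN$, $N\in\cN$ and $0<\delta\le1/8$, define
\[
 F_{s,N,\delta}(x)=\sum_{\substack{\gcd(p,n)=1\\ a\nmid n}}\omega\Bigl(\frac{N(snx+p)}{\delta}\Bigr)\chi\Bigl(\frac nN\Bigr).
\]
For $g\in\SL_2(\RR)$, let $f_\delta(g)$ be the sum of $\omega(v_1/\delta)\chi(v_2)$ over the vectors $(v_1,v_2)^T=g(p,n)^T$, with $(p,n)$ as above. The set of these $(p,n)$ is preserved by $\Gamma_0(a)$. So $f_\delta$ is a function on $Y_a$, and
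\[
 F_{s,N,\delta}(x)=f_\delta(\dd(N^2)\uu(sx)).
\]
Two vectors in $[-\delta,\delta]\times[1/2,2]$ have determinant at most $4\delta<1$. Hence at most one term of the sum is nonzero, and
\[
 0\le f_\delta\le1,\qquad \cS(f_\delta)\ll\delta^{-3}.
\]

\begin{lemma}\label{lem:smooth}
The function $F=F_{s,N,\delta}$ has Lipschitz constant $O(sN^2/\delta)$. It has an expansion $F(x)=\sum_hc_he(hsx)$ with
\begin{equation}\label{eq:coeff}
 c_0\asymp\delta,\qquad \sum_h|c_h|\ll\frac{N^2}{\delta},\qquad \sum_{|h|>L}|c_h|\ll\frac{N^4}{\delta^2L}\quad(L\ge1).
\end{equation}
Moreover $\int_{Y_a}f_\delta\asymp\delta$, and
\begin{equation}\label{eq:trivial}
 \mu(F)\ll\delta^\gamma.
\end{equation}
\end{lemma}

\begin{proof}
We have $F(x)=F_{1,N,\delta}(sx)$. The function $F_{1,N,\delta}$ has period $1$, and its $j$th derivative is $O((N^2/\delta)^j)$ for $j\le2$. This gives the Lipschitz bound, and also $|c_h|\ll\min(1,N^4/(\delta h)^2)$, from which the two coefficient sums follow. With Euler's function $\phi$,
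\[
 c_0=\frac\delta N\int\omega\cdot\sum_{a\nmid n}\chi(n/N)\frac{\phi(n)}n\asymp\delta.
\]
Here we use that the last sum is positive for every $N\in\cN$ and is $\asymp N$ for large $N$. Applying Proposition \ref{prop:cover} to $\lambda$ and letting $N\to\infty$, we get $\int f_\delta\asymp\delta$.

Finally, $F$ is supported on intervals of length at most $4\delta/(sN^2)$ whose centres are at least $1/(4sN^2)$ apart. Condition on the first $j$ digits, where $b^j\asymp sN^2$. The resulting interval of length $b^{-j}$ meets $O(1)$ of these intervals, and each has conditional measure $O(\delta^\gamma)$.
\end{proof}

By a \emph{family} we mean a sequence of functions $F_i=F_{s_i,N_i,\delta_i}$ in which the pairs $(s_i,N_i)$ are distinct and all prime factors of the $s_i$ belong to a fixed finite set.

\begin{lemma}[Overlap sums]\label{lem:overlap}
For every family and every finite set $I$ of indices,
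\[
 \sum_{i,j\in I}\lambda(F_iF_j)\ll\Bigl(\sum_{i\in I}\delta_i\Bigr)^2+\sum_{i\in I}\delta_i.
\]
\end{lemma}

\begin{proof}
Consider $F=F_{s,N,\delta}$ and $F'=F_{s',N',\delta'}$ on $\RR/\ZZ$. The first is supported on intervals with centres $p/(sn)$ and radii $\rho=\delta/(Nsn)$. The second is supported on similar intervals, of radii $\rho'$.

Fix $n$ and $n'$, and let $d=\gcd(sn,s'n')$. The integer $ps'n'-p'sn$ is a multiple of $d$, and each of its values occurs for at most $d$ pairs $(p,p')$ with $0\le p<sn$. So at most $2(\rho+\rho')ss'nn'$ pairs of intervals with distinct centres meet. They contribute at most $8\rho\rho'ss'nn'=8\delta\delta'/(NN')$. The sum of this over $n$ and $n'$ is $O(\delta\delta')$.

Now let $x_0$ be a common centre. Write $s=vs_0$ and $s'=v's_0$ with $\gcd(v,v')=1$. Let $q$ be the reduced denominator of $s_0x_0$, and put $g=\gcd(q,v)$, $g'=\gcd(q,v')$. Then
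\[
 q=ng=n'g',\qquad gg'\mid q,\qquad q^2<4NN'gg'.
\]
For given $g$ and $g'$ there are therefore $O(NN')$ values of $s_0x_0$ modulo $1$, and $O(s_0NN')$ values of $x_0$. There are none unless $Ng\asymp N'g'$. Their contribution is
\[
 \ll s_0NN'\min\Bigl(\frac{\delta}{sN^2},\frac{\delta'}{s'N'^2}\Bigr)\le\sqrt{\frac{\delta\delta'}{vv'}}\le\frac{\delta+\delta'}{\sqrt{vv'}}.
\]
Either of the pairs $(s,N)$, $(s',N')$, together with $v,v',g,g'$, leaves $O(1)$ choices for the other. The sum of $(vv')^{-1/2}$ over $v$, $v'$, $g\mid v$ and $g'\mid v'$ converges, since only finitely many primes are involved. Thus the common centres contribute $O(\sum_{i\in I}\delta_i)$ in all.
\end{proof}

\section{Convergence estimates}

We fix the constants used in the rest of the paper. Let $\kappa_0$ be a value of $\kappa(1/2)$ in Proposition \ref{prop:cover} which is valid for both $\mu$ and $\lambda$. Put
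\[
 \eta=\frac{\kappa_0}{11},\qquad \kappa_1=\kappa(\eta/4),\qquad A=\frac{10}{\eta\kappa_1},\qquad B=6A+5.
\]
Let $\delta_0>0$ be sufficiently small.

\begin{lemma}[First moment]\label{lem:first}
Let $\delta=1/H\le\delta_0$. Suppose that $N\ge H^A$, or that $|\widehat\mu(hs)|\le H^{-B}$ whenever $0<|h|\le H^B$. Then $\mu(F_{s,N,\delta})\asymp\delta$.
\end{lemma}

\begin{proof}
If $N\ge H^A$, Proposition \ref{prop:cover} gives $\mu(F)=\int f_\delta+O(H^3N^{-2\kappa_0})$. Otherwise \eqref{eq:coeff}, with $L=H^B$, gives $\mu(F)=c_0+O(H^{4A+2-B})$. In both cases the main term is $\asymp\delta$ and the error is $O(\delta^2)$.
\end{proof}

\subsection{Proof of the convergence theorem}

Let $\psi$ be $a$-monotone. Put $\psi_k(n)=\psi(a^kn)$ if $a\nmid n$, and $\psi_k(n)=\psi_k(n+1)$ if $a\mid n$. Each $\psi_k$ is non-increasing on $\NN$, and
\begin{equation}\label{eq:series}
 \sum_{k,n}\psi_k(n)\asymp\sum_q\psi(q).
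\end{equation}
When $H=1/\delta$ is a power of $2$, call the triple $(a^k,N,\delta)$ \emph{exceptional} if $N<H^A$ and $k\in\cX(H^B)$. By Theorem \ref{thm:fourier},
\begin{equation}\label{eq:few}
 \text{for each $H$ there are only $H^{o(1)}$ exceptional triples.}
\end{equation}
Lemma \ref{lem:first} applies to all other triples with $\delta\le\delta_0$.

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Let $x\in W(\psi)$ be irrational. Then $|a^knx+p|<\psi_k(n)$ for infinitely many $(k,n,p)$ with $a\nmid n$. Dividing by $\gcd(p,n)$ gives a coprime solution with the same $k$. Each coprime solution arises only finitely often in this way, because $x$ is irrational and $\psi_k$ is bounded. So there are infinitely many coprime solutions.

For each $k\ge0$ and $N\in\cN$ with $\psi_k(\lceil N\rceil)>0$, let $\delta_{k,N}$ be the least integer power of $2$ which is at least $2N\psi_k(\lceil N\rceil)$. By monotonicity and \eqref{eq:series}, $\sum_{k,N}\delta_{k,N}<\infty$. Discard the finitely many pairs with $\delta_{k,N}>\delta_0$, and write $F_{k,N}=F_{a^k,N,\delta_{k,N}}$. A coprime solution with $N\le n<3N/2$ makes $F_{k,N}(x)=1$. Hence $\sum_{k,N}F_{k,N}(x)=\infty$.

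On the other hand, Lemma \ref{lem:first}, \eqref{eq:trivial} and \eqref{eq:few} give
\[
 \sum_{k,N}\mu(F_{k,N})\ll\sum_{k,N}\delta_{k,N}+\sum_{H=2^j}H^{o(1)-\gamma}<\infty.
\]
Since $\mu$ has no atoms, $\mu(W(\psi))=0$.
\end{proof}

\section{Divergence estimates}

Let $F=F_{s,N,\delta}$ and $F'=F_{s',N',\delta'}$, with $\delta,\delta'\le\delta_0$, and put $H=1/\min(\delta,\delta')$. In the next two lemmas we assume that $\mu(F)\ll\delta$ and $\mu(F')\ll\delta'$. The aim is the bound
\begin{equation}\label{eq:pair}
 \mu(FF')\ll\lambda(FF')+\delta\delta'.
\end{equation}
An error $O(H^{-2})$ is acceptable, since $H^{-2}\le\delta\delta'$.

\begin{lemma}\label{lem:small}
Let $a$ and $b$ be multiplicatively independent. Suppose that $s=a^k$, $s'=a^{k'}$, that $N,N'<H^A$, and that $k\notin\cX(H^B)$. Then \eqref{eq:pair} holds.
\end{lemma}

\begin{proof}
With the coefficients of Lemma \ref{lem:smooth},
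\[
 \mu(FF')=\sum_{h,h'}c_hc'_{h'}\,\widehat\mu(ha^k+h'a^{k'}).
\]
The terms with $h=0$ add up to $c_0\mu(F')\ll\delta\delta'$. The terms with $h\ne0$ and $ha^k+h'a^{k'}=0$ add up to $\lambda(FF')-c_0c_0'$. For the remaining terms we use Theorem \ref{thm:fourier} when $|h|,|h'|\le H^B$, and the trivial bound otherwise. By \eqref{eq:coeff} they contribute $O(H^{6A+3-B})=O(H^{-2})$.
\end{proof}

\begin{lemma}\label{lem:large}
Suppose that $N\ge N'$ and $N\ge H^A$. Put $\rho=s'N'^2/(sN^2)$. Then \eqref{eq:pair} holds under each of the following conditions:
\[
 \text{\textup{(i)}}\ \ N'\le N^\eta;\qquad
 \text{\textup{(ii)}}\ \ \max(\rho,1/\rho)\ge N^\eta;\qquad
 \text{\textup{(iii)}}\ \ \frac{ss'}{\gcd(s,s')^2}\le N^{2\eta}.
\]
\end{lemma}

\begin{proof}
Assume (i). Expand $F'$ in its Fourier series and apply Proposition \ref{prop:cover} to each term, with $\Phi=f_\delta$, $t=N^2$ and $\varphi=1$. Since $\sum|c'_h|\ll HN^{2\eta}$,
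\[
 \mu(FF')=\mu(F')\int f_\delta+O(H^4N^{2\eta-2\kappa_0})\ll\delta\delta'.
\]

Next assume (ii), and that (i) fails. Write the larger of $sN^2$ and $s'N'^2$ as $s_*t$, where $s_*$ is $s$ or $s'$ accordingly. Then $N^{2\eta}\le t\le N^2$. Let $\varphi$ be whichever of $F,F'$ corresponds to the smaller of the two numbers. Its Lipschitz constant is
\[
 O(Hs_*tN^{-\eta})\le s_*tN^{-\eta/2}\le s_*t^{1-\eta/4}.
\]
Apply Proposition \ref{prop:cover} to the other function, with this $\varphi$ and $\xi=0$. The main term is $O(\delta\delta')$, and the error is $O(H^3N^{-2\eta\kappa_1})=O(H^{-2})$.

Finally assume (iii), and that (ii) fails. Write $s=vs_0$, $s'=v's_0$ with $\gcd(v,v')=1$, so that $vv'\le N^{2\eta}$. For $g\in\SL_2(\RR)$ put
\[
 \Phi(g)=f_\delta\bigl(\dd(v)\,g\,\dd(1/v)\bigr)\;f_{\delta'}\bigl(\dd(\rho v)\,g\,\dd(1/v')\bigr).
\]
Since $\rho vN^2=v'N'^2$, we have
\[
 F(x)F'(x)=\Phi(\dd(N^2)\uu(s_0x)).
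\]
Conjugation by $\dd(v)$ multiplies the upper right entry of a matrix by $v$ and divides the lower left entry by $v$. It therefore maps $\Gamma_0(avv')$ into $\Gamma_0(a)$, and the same is true for $v'$. So $\Phi$ is a function on $Y_{avv'}$. Both $v$ and $\rho v$ lie in $[N^{-3\eta},N^{3\eta}]$, whence $\cS(\Phi)\ll(HN^{3\eta})^3$. By Proposition \ref{prop:cover}, applied to $\mu$ and to $\lambda$, both $\mu(FF')$ and $\lambda(FF')$ equal
\[
 \int\Phi+O(H^3N^{11\eta-2\kappa_0})=\int\Phi+O(H^{-2}).\qedhere
\]
\end{proof}

The use of ergodicity in the next lemma follows Chow and Yu \cite{CY}.

\begin{lemma}\label{lem:bc}
Let $(F_i)$ be a family with $\sum_i\delta_i=\infty$ and $\mu(F_i)\gg\delta_i$, all of whose pairs satisfy \eqref{eq:pair}. Let $\varepsilon_i>0$ satisfy $\delta_i/\varepsilon_i\to0$. Then for $\mu$-almost every $x$ there are infinitely many $i$ for which some integer $n$ satisfies
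\[
 N_i/2<n<2N_i,\qquad a\nmid n,\qquad \|s_inx\|<\varepsilon_i/N_i.
\]
\end{lemma}

\begin{proof}
Let $I$ be a finite set with $\sum_{i\in I}\delta_i\ge1$, and put $Z=\sum_{i\in I}F_i$. By \eqref{eq:pair} and Lemma \ref{lem:overlap}, $\mu(Z^2)\ll\mu(Z)^2$. The Cauchy--Schwarz inequality gives $\mu\{Z>0\}\gg1$. Such a set $I$ can be found beyond any given index. Hence, with positive probability, $F_i(x)>0$ for infinitely many $i$.

Let $V$ be the set of $x\in\RR/\ZZ$ for which the conclusion holds with $\varepsilon_i$ replaced by $C_x\delta_i$, for some constant $C_x$. We have just shown that $\mu(V)>0$. If $x\in V$ then $bx\in V$. Since $\mu$ is invariant and ergodic under multiplication by $b$, it follows that $\mu(V)=1$. Finally $C_x\delta_i<\varepsilon_i$ for all large $i$.
\end{proof}

We also need an elementary remark. If $\varepsilon_i>0$ and $\sum\varepsilon_i=\infty$, there are integer powers $\delta_i\le\delta_0$ of $2$ with
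\begin{equation}\label{eq:shrink}
 \delta_i/\varepsilon_i\to0,\qquad\sum_i\delta_i=\infty.
\end{equation}
Indeed, we may assume that $\varepsilon_i\le1$, and then round $\delta_0\varepsilon_i/(\varepsilon_1+\dots+\varepsilon_i)$ down to a power of $2$.

\subsection{Proof of the divergence theorem}

\begin{proof}[Proof of Theorem \ref{thm:div}]
For $k\ge0$ and $N\in\cN$ put
\[
 \varepsilon_{k,N}=N\psi_k(\lceil2N\rceil-1).
\]
Then $\varepsilon_{k,N}/N\le\psi_k(n)$ whenever $n<2N$. Also $\varepsilon_{k,1}=\psi_k(1)$ and $\sum_{2N\le n<3N}\psi_k(n)\ll\varepsilon_{k,N}$. So $\sum_{k,N}\varepsilon_{k,N}=\infty$ by \eqref{eq:series}. Enumerate the pairs with $\varepsilon_{k,N}>0$ as $(k_i,N_i)$, and choose $\delta_i$ as in \eqref{eq:shrink}. We thin out the resulting family twice, keeping $\sum\delta_i$ divergent.

First delete the exceptional triples. By \eqref{eq:few}, the sum of $\delta_i$ over them is at most $\sum_{H=2^j}H^{o(1)-1}<\infty$. By Lemma \ref{lem:first}, the remaining functions satisfy $\mu(F_i)\asymp\delta_i$.

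Next let $\beta=-\log(1-\eta/2)$, and choose an integer $L$ with $(L-1)\beta\ge\log(1/\eta)$. Divide the indices with $N_i>1$ into $L$ classes according to $\lfloor\beta^{-1}\log\log N_i\rfloor$ modulo $L$. Put the indices with $N_i=1$ into one more class. Keep a single class on which $\sum\delta_i$ diverges. Any two values $N\ge N'$ occurring in it satisfy
\begin{equation}\label{eq:gap}
 N'\le N^\eta\qquad\text{or}\qquad N'\ge N^{1-\eta/2}.
\end{equation}

We check \eqref{eq:pair} for two remaining functions, with exponents $k,k'$. If both values of $N$ are less than $H^A$, then the one with $\delta=1/H$ has its exponent outside $\cX(H^B)$, because it was not deleted. Lemma \ref{lem:small} applies. Otherwise label the functions so that $N\ge N'$, and then $N\ge H^A$. If conditions (i) and (ii) of Lemma \ref{lem:large} both fail, \eqref{eq:gap} gives
\[
 a^{|k-k'|}\le N^\eta(N/N')^2\le N^{2\eta},
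\]
which is condition (iii). So \eqref{eq:pair} holds in all cases.

By Lemma \ref{lem:bc}, for almost every $x$ there are infinitely many $i$ with a solution of $\|a^{k_i}nx\|<\psi(a^{k_i}n)$ in the range $N_i/2<n<2N_i$. Each integer $q=a^{k_i}n$ arises from only finitely many $i$. Hence $x\in W(\psi)$.
\end{proof}

\section{Several primes}

Let $\mathcal U$ be the set of positive integers all of whose prime factors are among $p_1,\dots,p_r$. We use the functions $F_{s,N,\delta}$ with $s\in\mathcal U$, taking $a$ to be any one of these primes.

\begin{proof}[Proof of Theorem \ref{thm:littlewood}]
(a) For every large $Q=2^j$ and every $s\in\mathcal U$ with $s\le Q^{\eta/2}$, choose $N\in\cN$ with $Q/3<sN\le Q/2$, and put $\varepsilon=sN\psi(Q)$. The pairs $(s,N)$ so obtained are distinct and satisfy $s\le N^\eta$. There are $\gg j^r$ of them for each $j$. So the sum of all the $\varepsilon$ is $\gg\sum_jj^r2^j\psi(2^j)=\infty$.

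Enumerate the pairs and choose $\delta_i$ as in \eqref{eq:shrink}. Delete those with $N_i<\delta_i^{-A}$. The sum of $\delta_i$ over them is $\ll\sum_{N\in\cN}(\log2N)^rN^{-1/A}<\infty$. Lemma \ref{lem:first} applies to each remaining function, and Lemma \ref{lem:large}(iii) applies to each pair of them. By Lemma \ref{lem:bc}, for almost every $x$ there are infinitely many $q=sn<Q$ with $\|qx\|<s\psi(Q)\le s\psi(q)$. Since $|q|_{p_1}\cdots|q|_{p_r}\le1/s$, this gives $x\in M(\psi)$.

\medskip
(b) Adding $q^{-1}(\log3q)^{-r-2}$ to $\psi(q)$, we may assume that the numbers $\delta_j=2^{j+2}\psi(2^j)$ satisfy
\[
 \sum_jj^r\delta_j<\infty,\qquad \delta_j\gg j^{-r-2}.
\]
Let $\mathcal G_j$ be the set of $(s,N)\in\mathcal U\times\cN$ with $2^j\le sN<2^{j+1}$. It has $O(j^r)$ elements. Write a solution $q$ as $sn$, with $s\in\mathcal U$ and $n$ coprime to $p_1\cdots p_r$. Then $\|snx\|<s\psi(sn)$. Passing to coprime solutions as in the proof of Theorem \ref{thm:conv}, we see that it suffices to prove
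\[
 \sum_{j\ge j_0}\ \sum_{(s,N)\in\mathcal G_j}\mu(F_{s,N,\delta_j})<\infty
\]
for some $j_0$. The pairs to which Lemma \ref{lem:first} applies contribute $O(\sum j^r\delta_j)$. Call the other pairs \emph{bad}. By \eqref{eq:trivial}, each bad pair contributes $O(\delta_j^\gamma)$.

Let $J\le j<2J$ and $K=C\log J$, with $C$ large. For a bad pair we have $N\le J^{O(1)}$, which leaves $O(\log J)$ values of $N$. By Lemma \ref{lem:weight} there is also an integer $h\ne0$ with $\hgt(h)\le K$ and $w(hs)\le K$.

Suppose that $b$ has a prime factor outside $\{p_1,\dots,p_r\}$. Then $p_1,\dots,p_r,b$ are multiplicatively independent. The exponent vectors of the numbers $s$ have size $O(J)$, so Lemma \ref{lem:cluster} leaves $J^{o(1)}$ values of $s$. The whole range $J\le j<2J$ thus contains $J^{o(1)}$ bad pairs. They contribute $J^{o(1)-r\gamma}$, which is summable as $J$ runs over the powers of $2$.

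Suppose instead that $b\in\mathcal U$, say with $p_r\mid b$. Write
\[
 s=b^lp_r^{l'}p_1^{e_1}\cdots p_{r-1}^{e_{r-1}},\qquad l\ge0,\quad 0\le l'\ll1,\quad \mathbf e\in\ZZ^{r-1},\quad|\mathbf e|\ll J.
\]
The numbers $p_1,\dots,p_{r-1},b$ are multiplicatively independent. For each $\mathbf e$ that occurs choose one $s$, and apply Lemma \ref{lem:cluster} to the integers $b^{L-l}hs$, with $L$ large and $\theta=b^L$. This leaves $J^{o(1)}$ values of $\mathbf e$; when $r=1$ there is nothing to prove. Given $j$, $N$, $\mathbf e$ and $l'$, there are $O(1)$ values of $l$. So $\mathcal G_j$ contains $j^{o(1)}$ bad pairs. By H\"older's inequality,
\[
 \sum_jj^{o(1)}\delta_j^\gamma\le\Bigl(\sum_jj^r\delta_j\Bigr)^\gamma\Bigl(\sum_jj^{o(1)-r\gamma/(1-\gamma)}\Bigr)^{1-\gamma}.
\]
The right side is finite when $\gamma>1/(r+1)$.

\medskip
(c) Here $b\in\mathcal U$ and $\gamma\le1/(r+1)\le1/2$. For large $q$ take
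\[
 \psi(q)=\frac1{q(\log q)^{r+1}(\log\log q)^2},
\]
so that the series converges. Let $d$ be a digit of probability $b^{-\gamma}$, and let $d'\ne d$ be another digit of positive probability. Put $q_j=(b-1)b^j$, and let $L_j$ be the least integer with $b^{1-L_j-j}<\psi(q_j)$. Let $B_j$ be the event that $d_j=d'$ and $d_{j+1}=\dots=d_{j+L_j}=d$. On $B_j$ we have $\|q_jx\|\le b^{1-L_j}$, and hence
\[
 |q_j|_{p_1}\cdots|q_j|_{p_r}\|q_jx\|<\psi(q_j).
\]
Moreover
\[
 \mu(B_j)\asymp b^{-\gamma L_j}\asymp\bigl(j^{r+1}\log^2j\bigr)^{-\gamma}\ge\frac1{j\log j}
\]
for large $j$. Any two of the events $B_j$ are either disjoint or independent. So the variance of the number of them that occur up to a given index is at most its mean, and the mean tends to infinity. By Chebyshev's inequality, almost surely infinitely many $B_j$ occur. Hence $\mu(M(\psi))=1$.
\end{proof}

\end{document}
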